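\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\mk}{\mathrm{mk}}
\newcommand{\one}{\mathbf{1}}

\title{Kazhdan Groups with Exponentially Many Alternating Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
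\maketitle

\begin{abstract}
For every $c>1$ we construct a group with Kazhdan's property~(T) that maps onto $\Alt(n)^{\lceil c^n\rceil}$ for every $n\ge5$. This answers a question of Bartholdi and Kassabov, who reached the exponent $\exp((\log n)^d)$ for infinitely many~$n$. In particular, Kazhdan groups can have exponential subgroup growth. We also show that every Kazhdan group $\Gamma$ has a Kazhdan extension $M\rtimes\Gamma$ in which the mod~$p$ homology of the finite-index subgroups $M\rtimes N$ is linear in the index. Our groups are built from expander codes. The proof of property~(T) adapts the method by which O'Donnell and Pratt bound the eigenvalues of links in coset complexes of Chevalley groups.
\end{abstract}

\section{Introduction}
Property (T) forces the finite quotients of a group to be expanders, and one expects so rigid a group to have few of them. In 2023, Bartholdi and Kassabov asked how many there can be:
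\begin{question}\label{q:bk}
(\cite{BK23}.) Is there a group with property~(T) that surjects onto $\Alt(n)^{f(n)}$ for infinitely many $n$, with $f(n)\approx\exp(n)$, or at least with $f(n)\gtrsim\exp(n^\alpha)$ for some $\alpha>0$?
\end{question}
\noindent (Groups with property (T) are called \emph{Kazhdan groups}. For $n\geq5$, a surjection onto $\Alt(n)^f$ amounts to $f$ surjections onto $\Alt(n)$ with distinct kernels.)

Even the case $f=1$ was open for a long time; see \cite[Problems 10.3.2--10.3.4]{Lub94}. Kassabov~\cite{Kas07} made the alternating groups into expanders, and Ershov, Jaikin-Zapirain and Kassabov~\cite{EJK17} realized them as quotients of one group with the weaker property~$(\tau)$. The case $f=1$ was settled when Kaluba, Nowak and Ozawa~\cite{KNO19} proved property~(T) for $\mathrm{Aut}(F_5)$, whose alternating quotients had been found by Gilman~\cite{Gil77}. Caprace and Kassabov~\cite{CK22} gave further examples using polynomial automorphisms. Bartholdi and Kassabov~\cite{BK23} extended those examples and obtained $f(n)\approx\exp((\log n)^d)$, for any fixed $d$ and infinitely many~$n$. Expansion in powers of groups of Lie type is studied by Lubotzky and Shomroni~\cite{LS26}.

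Question~\ref{q:bk} is part of the broader problem of how fast the subgroups and representations of a Kazhdan group can grow. There are at most $\exp(O(n^2))$ irreducible unitary representations of dimension~$n$~\cite{HRV93}. In the other direction, Golod--Shafarevich theory gives Kazhdan groups with $\exp(n^\beta)$ subgroups of index $n$, for some $\beta>0$ and infinitely many~$n$ (see Jaikin-Zapirain's appendix to~\cite{Ers11}). We know of no exponential lower bound in the literature. A closely related quantity is $d_p(N)=\dim\mathrm{Hom}(N,\F_p)$ for subgroups $N$ of finite index. It is at most linear in the index. Lackenby~\cite{Lac09} showed that linear growth of $d_p$ in a finitely presented group is tied to largeness, to property~$(\tau)$, and to asymptotically good codes.

\subsection{Our goal}
We look for Kazhdan groups having:
\begin{enumerate}
\item exponentially many alternating quotients in every degree;
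\item subgroups of arbitrarily large finite index whose mod $p$ homology is linear in the index.
\end{enumerate}
It would not be enough to find an expander family with these features. Every Kazhdan group is a quotient of a finitely presented one~\cite{Sha00}, so a single finite list of relations has to account for the expansion of all the quotients.

\paragraph{Results.} Our first theorem answers Question~\ref{q:bk} in its stronger form, and does so for all~$n$.
\begin{theorem}\label{thm:alt}
For every $c>1$ there is a Kazhdan group that surjects onto $\prod_{n=5}^m\Alt(n)^{\lceil c^n\rceil}$ for every $m\ge5$.
\end{theorem}
\begin{corollary}\label{cor:growth}
For every $c>1$ there is a word-hyperbolic Kazhdan group that has, for every $n\ge5$, at least $c^n$ conjugacy classes of maximal subgroups of index $n$ and at least $c^n$ inequivalent irreducible unitary representations of dimension $n-1$.
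\end{corollary}
The second theorem is a step in the proof of the first. Its linear bound has the largest possible order.
\begin{theorem}\label{thm:hom}
Let $\Gamma$ be a Kazhdan group, $p$ a prime, and $c>0$. There is an $\F_p[\Gamma]$-module $M$ such that $M\rtimes\Gamma$ is a Kazhdan group and $d_p(M\rtimes N)\ge c\,[\Gamma:N]$ for every subgroup $N\le\Gamma$ of finite index.
\end{theorem}
We do not decide whether superexponential growth is possible in Theorem~\ref{thm:alt}. Note also that the subgroups in Theorem~\ref{thm:hom} all contain $M$, so they do not intersect trivially. We return to both points in Section~\ref{sec:further}.

\subsection{Our approach}
An action on $n$ points in~\cite{BK23} is specified by a few multilinear operations on a space of dimension $O(\log n)$, and so carries only polylogarithmically many bits. We instead write a label of constant size on each point of a fixed expander, and let some of the generators read it. The labels cannot be arbitrary, because a Kazhdan group has no two inequivalent transitive actions that agree almost everywhere. We require them to form a word of an expander code of Tanner~\cite{Tan81} and Sipser--Spielman~\cite{SS96}.

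The first step is to show that the distance of this code yields property~(T) for $M\rtimes\Gamma$, where $M$ is dual to the code on the infinite Cayley graph of~$\Gamma$. The rate of the code then gives Theorem~\ref{thm:hom}. This is an infinite counterpart of the link between codes and expanding semidirect products found by Alon, Lubotzky and Wigderson~\cite{ALW01} and by Meshulam and Wigderson~\cite{MW04}. It runs in the opposite direction to Lackenby's passage from homology to codes. The use of spectral measures is standard; see \cite{Bur91,CT11}.

To get alternating quotients we attach three $\F_p$-valued registers to each point. Each generator changes one coordinate under the control of others, in a cyclic pattern modeled on the transvections of~\cite{CK22,BK23}. Property~(T) then follows from the angle criterion of \cite{DJ02,EJ10,Kas11}, provided that any two of the generating subgroups are nearly orthogonal. For finite subgroups, this says that the corresponding link of a coset complex is a good expander.

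Here we use the key idea of O'Donnell and Pratt~\cite{OP22}. They noticed that the square of such a link can be a Cayley graph of an abelian group, even when the group acting on it has nilpotency class above two. The eigenvalues are then probabilities that certain polynomials vanish, which they bound by the Schwartz--Zippel lemma. The same reduction applies to our pairs of subgroups, some of which are infinite. Our control functions have no useful degree bound, so we replace Schwartz--Zippel by resampling one value of the control function. This argument tolerates switching the generators off on a sparse set of points, which is how we reach every degree~$n$.

\subsection{An example}\label{sec:eg}
We describe the simplest of our actions. Let $p=67$. Let $G$ be a finite $p$-group generated by the images $u_1,u_2,u_3$ of the elementary matrices $e_{12}(t),e_{23}(t),e_{31}(t)$ over $\F_p[t]$. Let $G'=\langle u_4,u_5,u_6\rangle$ be a fixed group of the same kind for the prime~$71$. Finally, let $z:G\times\{1,\dots,D\}\to\F_p$ be a codeword, where $D$ is a large constant.

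The points are the tuples $(g,g',y_1,y_2,y_3)\in G\times G'\times\F_p^3$. Each permutation below changes only the coordinate shown:
\begin{gather*}
y_1\mapsto y_1+\psi(g',y_2),\qquad y_2\mapsto y_2+\varphi(y_3),\qquad y_3\mapsto y_3+\varphi(y_1),\\
g\mapsto u_i^{\varphi(y_3)}g\quad(i\le3),\qquad g'\mapsto u_i^{\varphi(y_3)}g'\quad(i\ge4),\qquad
y_1\mapsto y_1+z(g^{-1},j)\,y_2\quad(j\le D).
\end{gather*}
Here $\psi$ is arbitrary and $\varphi(0)=0$. The number of permutations is independent of $G$, and only the last $D$ depend on~$z$. For exponentially many $z$ they generate the full alternating group, and all of these actions come from one Kazhdan group.

\subsection{Outline}
Section~\ref{sec:prelim} collects what we need about property~(T), codes and permutation groups. Section~\ref{sec:construct} defines the code and the group. We count and identify the finite quotients in Section~\ref{sec:orbits}, bound the angles in Section~\ref{sec:links}, and treat the generating subgroups in Section~\ref{sec:rigid}. Section~\ref{sec:conclude} assembles the proofs and lists open problems.

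\section{Preliminaries}\label{sec:prelim}
All representations are unitary representations of countable groups. We write $[g,h]=g^{-1}h^{-1}gh$, $K^h=h^{-1}Kh$ and $[D]=\{1,\dots,D\}$. Permutations are composed from right to left. A \emph{profinite space} is a compact, metrizable, totally disconnected space; finite sets are examples. For such a space $W$ and a prime $p$, we write $\Fun(W,\F_p)$ for the countable ring of locally constant functions $W\to\F_p$.

\subsection{Property (T)}
Let $(\pi,\HH)$ be a representation of $G$. For a subgroup $K$, let $P_K$ be the orthogonal projection onto the space $\HH^K$ of $K$-fixed vectors. For $\Sigma\subseteq G$, put $\disp_\Sigma(\xi)=\sup_{g\in\Sigma}\|\pi(g)\xi-\xi\|$. Then
\begin{equation}\label{eq:disp}
\dist(\xi,\HH^K)\le\disp_K(\xi)\le2\,\dist(\xi,\HH^K).
\end{equation}
(For the first inequality, the shortest vector in the closed convex hull of $\pi(K)\xi$ is fixed by~$K$.)

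\begin{definition}
A subset $\Sigma\subseteq G$ is \emph{rigid in $G$} if there are a finite set $Q\subseteq G$ and a constant $\kappa$ such that $\disp_\Sigma(\xi)\le\kappa\,\disp_Q(\xi)$ for every vector $\xi$ in every representation of~$G$. The group $G$ has \emph{property~(T)} if it is rigid in itself.
\end{definition}
By \eqref{eq:disp}, this agrees with the usual definition~\cite[Sec.~1.1]{BHV08}. Rigidity is a form of the relative property~(T) for subsets used in~\cite{EJ10}. The next fact is immediate.
\begin{fact}\label{fact:rigid}
Finite sets are rigid. Subsets, finite unions and finite products of rigid sets are rigid. The image of a Kazhdan group under a homomorphism to $G$ is rigid in~$G$.
\end{fact}

\begin{fact}\label{fact:mix}
Let $\Gamma$ be a Kazhdan group and $\lambda>0$. For arbitrarily large $D$ there are $s_1,\dots,s_D\in\Gamma$, not necessarily distinct, with $\|\frac1D\sum_j\pi(s_j)-P_\Gamma\|\le\lambda$ in every representation.
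\end{fact}
\begin{proof}
Take $Q\ne\emptyset$ and $\kappa\ge1$ as in the definition. The operator $A=\frac1{4|Q|}\sum_{q\in Q}(2+\pi(q)+\pi(q)^{-1})$ is positive and is the identity on $\HH^\Gamma$. For $\xi\perp\HH^\Gamma$,
\[
\langle A\xi,\xi\rangle=\|\xi\|^2-\frac1{4|Q|}\sum_{q\in Q}\|\pi(q)\xi-\xi\|^2\le\Bigl(1-\frac1{4|Q|\kappa^2}\Bigr)\|\xi\|^2.
\]
Now expand a high power $A^k$ as an average of $D=(4|Q|)^k$ group elements.
\end{proof}

\subsection{Angles between subgroups}
\begin{definition}
Subgroups $K,H$ of a group are \emph{$\varepsilon$-orthogonal} if $\|P_KP_H-P_{\langle K,H\rangle}\|\le\varepsilon$ in every representation of $\langle K,H\rangle$.
\end{definition}
This relation is symmetric and passes to homomorphic images. Commuting subgroups are $0$-orthogonal. When $\langle K,H\rangle$ is finite, the least such $\varepsilon$ is the second singular value of the random walk between the cosets of $K$ and the cosets of~$H$.

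The following theorem plays the role that trickling down plays in~\cite{OP22}. It sharpens criteria of Dymara--Januszkiewicz~\cite{DJ02} and Ershov--Jaikin-Zapirain~\cite{EJ10}.
\begin{theorem}\label{thm:angle}
\textnormal{(Kassabov; a special case of \cite[Thm.~1.2]{Kas11}.)}
Let $G$ be generated by pairwise $\varepsilon$-orthogonal subgroups $G_1,\dots,G_k$, with $(k-1)\varepsilon<1$. In every representation of~$G$,
\[
\dist(\xi,\HH^G)^2\le\frac1{1-(k-1)\varepsilon}\sum_{i=1}^k\dist(\xi,\HH^{G_i})^2.
\]
\end{theorem}
Together with \eqref{eq:disp}, this gives:
\begin{corollary}\label{cor:angle}
Let $G_1,\dots,G_k$ be pairwise $\varepsilon$-orthogonal subgroups of $\Lambda$, with $(k-1)\varepsilon<1$. If each $G_i$ is rigid in $\Lambda$, then so is $\langle G_1,\dots,G_k\rangle$.
\end{corollary}

\subsection{Characters and codes}
Let $N$ be a countable $\F_p$-vector space, regarded as a group, and put $\omega=e^{2\pi i/p}$. We identify its characters with the compact space $N^*$ of linear forms $N\to\F_p$.
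\begin{fact}\label{fact:spectral}
\textnormal{(The spectral theorem; see \cite[App.~D]{BHV08}.)}
For each vector $\xi$ in a representation of $N$ there is a unique finite Borel measure $\mu_\xi$ on $N^*$ with $\langle\pi(x)\xi,\xi\rangle=\int\omega^{\chi(x)}\,d\mu_\xi(\chi)$ for all $x\in N$. For each subgroup $K\le N$ we have $\|P_K\xi\|^2=\mu_\xi\{\chi:\chi|_K=0\}$.
\end{fact}

We also need the Gilbert--Varshamov bound, for two codes at once.
\begin{fact}\label{fact:gv}
Let $p$ be prime, $D\ge100$ and $r=\lfloor D/8\rfloor$. There are two $r\times D$ matrices over $\F_p$ whose $2r$ rows are linearly independent, and whose kernels $T,T'$ contain no nonzero vector of Hamming weight at most $D/100$.
\end{fact}
\begin{proof}
Choose the matrices uniformly at random. There are at most $2^{0.081D}p^{D/100}\le p^{0.091D}$ vectors of weight at most $D/100$. So each kernel contains a nonzero one with probability at most $p^{0.091D-r}\le p^{-2.4}<1/5$. The rows are dependent with probability at most $p^{2r-D}<1/5$.
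\end{proof}

\subsection{Permutation groups}
The following facts are classical; see \cite[Secs.~1.6 and~3.3]{DM96}. The second is due to Jordan.
\begin{fact}\label{fact:perm}
\begin{enumerate}
\item If the supports of two permutations share exactly one point, their commutator is a $3$-cycle.
\item A finite primitive permutation group that contains a $3$-cycle contains the alternating group.
\item If $S,S'$ are intersecting finite sets of size at least $3$, then $\Alt(S)$ and $\Alt(S')$ generate $\Alt(S\cup S')$.
\end{enumerate}
\end{fact}

\subsection{The base groups}
For a prime $p\ge5$, let $\Gamma_p=\langle e_{12}(t),e_{23}(t),e_{31}(t)\rangle\le\SL_3(\F_p[t])$. Groups of this kind appear in~\cite{EJ10} and underlie the coset complexes of Kaufman and Oppenheim~\cite{KO18}.
\begin{fact}\label{fact:base}
\begin{enumerate}
\item The three generators have order $p$, and the commutator of any two of them commutes with both.
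\item $\Gamma_p$ has property~(T).
\item There are normal subgroups $N_3>N_4>\cdots$ with $[\Gamma_p:N_j]=p^j$, none of which contains a generator.
\end{enumerate}
\end{fact}
\begin{proof}
Item 1 is a matrix computation. Item 2 follows from Corollary~\ref{cor:angle} with $k=3$ and Lemma~\ref{lem:classtwo} below, whose proof does not involve~$\Gamma_p$.

For item 3, note that $e_{32}(t^2)=[e_{31}(t),e_{12}(t)]$ and $e_{12}(t^{k+3})=[[e_{12}(t^k),e_{23}(t)],e_{32}(t^2)]$. Hence $\Gamma_p$ is infinite. Its reductions modulo $t^m$ are finite $p$-groups, and the kernels intersect trivially. The reduction modulo $t^2$ is $\F_p^3$, with the generators as a basis. Let $N_3$ be its kernel, and refine the chain of later kernels using chief series.
\end{proof}

\section{The Construction}\label{sec:construct}
We begin with the code. Let $\Gamma$ be any Kazhdan group, $p$ any prime, and $\F=\F_p$. Take $D\ge100$ and $s_1,\dots,s_D$ from Fact~\ref{fact:mix} with $\lambda=1/200$, and take $T,T'$ from Fact~\ref{fact:gv}. Think of $(\gamma,j)\in\Gamma\times[D]$ as an edge from a left vertex $\gamma$ to a right vertex $\gamma s_j$.

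\begin{definition}
The \emph{code} is the profinite space
\[
Z=\bigl\{z\in\F^{\Gamma\times[D]}:\ (z(\gamma,j))_{j\in[D]}\in T\ \text{ and }\ (z(\gamma s_j^{-1},j))_{j\in[D]}\in T'\ \text{ for all }\gamma\in\Gamma\bigr\},
\]
with the action $(gz)(\gamma,j)=z(g^{-1}\gamma,j)$. Let $M\subseteq\Fun(Z,\F)$ be the span of the coordinate functions $m_{\gamma,j}(z)=z(\gamma,j)$, with the action $(gm)(z)=m(g^{-1}z)$. We write $Z^N$ for the set of points fixed by a subgroup~$N$.
\end{definition}
The values of a linear form on the $m_{\gamma,j}$ satisfy the parity checks defining $Z$. Hence evaluation identifies $M^*$ with~$Z$.

\begin{theorem}\label{thm:code}
The group $M\rtimes\Gamma$ has property~(T).
\end{theorem}

We prove this in Section~\ref{sec:rigid}. For the main construction, fix
\[
p=67,\qquad \ell=71,\qquad\Gamma=\Gamma_p=\langle u_1,u_2,u_3\rangle,\qquad\Gamma'=\Gamma_\ell=\langle u_4,u_5,u_6\rangle,
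\]
where the $u_i$ are the standard generators. Let $N_j\le\Gamma$ and $N'_k\le\Gamma'$ be the subgroups from Fact~\ref{fact:base}. Write $\ell_i\in\{p,\ell\}$ for the order of $u_i$. Let $U\subseteq\Gamma\times\Gamma'$ be the set of nontrivial powers of the six elements $u_i$, so that $U=U^{-1}$ and $|U|=408$.

The second prime serves only to supply orbits of many sizes. Since $\log\ell/\log p$ is irrational, there is an absolute constant $k_0$ with the following property:
\begin{equation}\label{eq:dense}
\parbox{0.82\linewidth}{the numbers $k\log\ell$ with $3\le k\le k_0$ meet every interval of length $\log\bigl(1+\frac1{409p^3}\bigr)$ modulo $\log p$.}
\end{equation}
Let $\Delta_k=\Gamma'/N'_k$, and let $\Delta$ be the disjoint union of $\Delta_3,\dots,\Delta_{k_0}$. We take $D\ge4|\Delta|$. The group $\Gamma\times\Gamma'$ acts on the profinite space $\Omega=Z\times\Delta$.

\begin{definition}\label{def:marks}
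Choose vectors $v_a\in\F^D$, one for each $a\in\Delta$, that together with the $2r$ rows in Fact~\ref{fact:gv} are linearly independent. This is possible because $2r+|\Delta|\le D/2$. Put
\[
\mk_a(z)=\sum_{j}v_{a,j}\,z(1,j),\qquad E_1=\{(z,a)\in\Omega:\mk_a(z)=1\},\qquad E=E_1\setminus\bigcup_{g\in U}gE_1.
\]
The points of $E$ are called \emph{marked}. The set $E$ is clopen, and $E\cap gE=\emptyset$ for all $g\in U$.
\end{definition}

\begin{definition}
Write the points of $\Xi=\Omega\times\F^3$ as $(x,y_1,y_2,y_3)$. We define nine elementary abelian groups of permutations of $\Xi$, each changing only the coordinate shown:
\begin{align*}
A_1&=\{\,y_1\mapsto y_1+\varphi(x,y_2)\ :\ \varphi\in\Fun(\Omega\times\F,\F),\ \varphi=0\text{ on }E\times\{0\}\,\},\\
A_2&=\{\,y_2\mapsto y_2+\varphi(y_3)\ :\ \varphi:\F\to\F,\ \varphi(0)=0\,\},\\
A_3&=\{\,y_3\mapsto y_3+\varphi(y_1)\ :\ \varphi:\F\to\F,\ \varphi(0)=0\,\},\\
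B_i&=\{\,x\mapsto u_i^{\varphi(y_3)}x\ :\ \varphi:\F\to\F_{\ell_i},\ \varphi(0)=0\,\}\qquad(1\le i\le6).
\end{align*}
Our group is $\Lambda=\langle A_1,A_2,A_3,B_1,\dots,B_6\rangle$.
\end{definition}
Only $A_1$ is infinite. All nine groups fix each point $(x,0,0,0)$ with $x\in E$. So for each orbit $O$ of $\Gamma\times\Gamma'$ in $\Omega$, the group $\Lambda$ preserves the set
\[
\widehat O=(O\times\F^3)\setminus(E\times\{(0,0,0)\}).
\]

\begin{theorem}\label{thm:main}
Let $n_0=p^6\ell^{k_0}$ and $\beta=D/(4p^3\ell^{k_0})$.
\begin{enumerate}
\item For every $n\ge n_0$ there are at least $p^{\beta n}$ finite orbits $O\subseteq\Omega$ with $|\widehat O|=n$.
\item For any distinct finite orbits $O_1,\dots,O_m$, the action of $\Lambda$ gives a surjection onto $\prod_i\Alt(\widehat O_i)$.
\item Any two of the nine generating subgroups are $67^{-1/2}$-orthogonal.
\item Each of the nine generating subgroups is rigid in $\Lambda$.
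\end{enumerate}
\end{theorem}
Since $8<\sqrt{67}$, items 3 and 4 combine with Corollary~\ref{cor:angle} to give:
\begin{corollary}\label{cor:T}
The group $\Lambda$ has property~(T).
\end{corollary}

\subsection{The finite quotients}\label{sec:orbits}
We first show that the marks on a finite orbit can be prescribed at will.
\begin{lemma}\label{lem:prescribe}
Let $N=N_j$ and $G=\Gamma/N$. For every function $\nu:G\times\Delta\to\F$, at least $p^{D|G|/2}$ points $z\in Z^N$ satisfy $\mk_a(gz)=\nu(g,a)$ for all $(g,a)$.
\end{lemma}
\begin{proof}
Identify the $N$-fixed elements of $\F^{\Gamma\times[D]}$ with $\F^{G\times[D]}$. The parity checks and the required values form a system of $(2r+|\Delta|)|G|\le D|G|/2$ affine equations. Their linear parts are the $G$-translates of $2r+|\Delta|$ linear forms. It suffices to show that these linear parts are independent.

The linear relations among them form an $\F[G]$-module. Since $G$ is a $p$-group, this module has a nonzero fixed vector unless it is zero. A fixed vector is a relation whose coefficients do not depend on the translate. Evaluate such a relation on the indicator function of $(1,i)\in G\times[D]$, for each $i\in[D]$. The result is a relation with the same coefficients among the $2r$ rows and the vectors~$v_a$. These are independent, so the coefficients vanish.
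\end{proof}

\begin{proposition}\label{prop:count}
For every $n\ge n_0$ there are at least $p^{\beta n}$ finite orbits $O$ with $|\widehat O|=n$.
\end{proposition}
\begin{proof}
By \eqref{eq:dense}, there are integers $j$ and $3\le k\le k_0$ such that $q=p^j\ell^k$ satisfies $n\le p^3q\le n(1+\frac1{409p^3})$. Then
\[
0\le p^3q-n\le q/409\qquad\text{and}\qquad p^j\ge n/(p^3\ell^{k_0})\ge p^3.
\]
Put $N=N_j$ and $G=\Gamma/N$. Form a graph on $G\times\Delta_k$ by joining each point to its images under~$U$. It has $q$ vertices and degree at most $408$, and it has no loops by Fact~\ref{fact:base}(3). So it has an independent set $I$ of size exactly $p^3q-n$.

Apply Lemma~\ref{lem:prescribe} with $\nu=\one_I$, and suppose that one of the resulting points $z$ has stabilizer exactly~$N$. Then $(g,a)\mapsto(gz,a)$ is an equivariant bijection from $G\times\Delta_k$ to an orbit $O\subseteq\Omega$. It carries $I$ to $O\cap E_1$. Since $I$ is independent, $O\cap E=O\cap E_1$. Therefore $|\widehat O|=p^3q-|I|=n$.

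It remains to count these orbits. A point with a larger stabilizer is fixed by a subgroup of order $p$ in~$G$. There are at most $|G|$ such subgroups, and each fixes at most $p^{D|G|/p}\le p^{D|G|/4}$ points. Each orbit arises from at most $|G|$ points~$z$. As $p^{D|G|/4}\ge2|G|$, the number of orbits is at least
\[
\frac{p^{D|G|/2}-|G|\,p^{D|G|/4}}{|G|}\ge p^{D|G|/4}\ge p^{\beta n}.\qedhere
\]
\end{proof}

To identify the quotients we need a supply of elements of $\Lambda$. For a function $\varphi$ on $\Xi$ not depending on $y_i$, let $t_i(\varphi)$ be the permutation $y_i\mapsto y_i+\varphi$. Put $R=\Fun(\Omega,\F)$, and for $\rho\in R$ put $e_{ij}(\rho)=t_i(\rho(x)y_j)$. These act on each fiber $\{x\}\times\F^3$ as elementary matrices. For $i\ne j$, if $\varphi$ depends only on $(x,y_j)$ and $\psi$ depends on neither $y_i$ nor $y_j$, a direct computation gives
\begin{equation}\label{eq:comm}
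[\,t_i(\varphi),\,t_j(\psi)\,]=t_i\bigl(\varphi(x,y_j+\psi)-\varphi(x,y_j)\bigr).
\end{equation}

\begin{lemma}\label{lem:contains}
The group $\Lambda$ contains $\SL_3(\F)$, acting on $(y_1,y_2,y_3)$. It also contains $t_i(\varphi(x,y_j))$ for all $i\ne j$ and all $\varphi\in\Fun(\Omega\times\F,\F)$ vanishing on $E\times\{0\}$.
\end{lemma}
\begin{proof}
The elements $e_{12}(1)\in A_1$, $e_{23}(1)\in A_2$ and $e_{31}(1)\in A_3$ generate $\SL_3(\F)$. Now conjugate $A_1$ by signed permutation matrices of determinant~$1$. The signs can be absorbed into~$\varphi$.
\end{proof}

\begin{proposition}\label{prop:alt}
For any distinct finite orbits $O_1,\dots,O_m$, the image of $\Lambda$ acting on $\bigsqcup_i\widehat O_i$ is $\prod_i\Alt(\widehat O_i)$.
\end{proposition}
\begin{proof}
Call the image $\bar\Lambda$. It lies in the product, because $\Lambda$ preserves each $\widehat O_i$ and is generated by elements of odd order. Fix $x_0\in\bigcup_iO_i$, and choose $\rho\in R$ that equals $1$ at $x_0$ and $0$ on the rest of $\bigcup_iO_i$.

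\paragraph{A $3$-cycle.} For $b\in\{1,2\}$, the function $\one_{y=0}-\one_{y=b}$ sums to zero over~$\F$. So it equals $f_b(y+1)-f_b(y)$ for some $f_b$ with $f_b(0)=0$. By Lemma~\ref{lem:contains} and \eqref{eq:comm}, $\Lambda$ contains
\begin{align*}
[\,t_1(\rho f_1(y_2)),\,t_2(\one_{y_3=1})\,]&=t_1\bigl(\rho\,\one_{y_3=1}(\one_{y_2=0}-\one_{y_2=1})\bigr),\\
[\,t_3(\rho f_2(y_2)),\,t_2(\one_{y_1=1})\,]&=t_3\bigl(\rho\,\one_{y_1=1}(\one_{y_2=0}-\one_{y_2=2})\bigr).
\end{align*}
In $\bigsqcup_i\widehat O_i$, both are supported in $S=\{x_0\}\times(\F^3\setminus\{0\})$, and their supports share only the point $(x_0,1,0,1)$. Hence $\bar\Lambda$ contains a $3$-cycle supported in~$S$.

\paragraph{One fiber.} The stabilizer of $S$ in $\Lambda$ is transitive on $S$, since it contains $\SL_3(\F)$. We claim that it is primitive. Suppose that some block contains two distinct vectors. If they are proportional, we may assume that they are $(0,1,0)$ and $(0,b,0)$ with $b\ne0,1$. The element $t_1(\one_{y_2=b})$ fixes the first and sends the second to $(1,b,0)$. So in either case some block contains two independent vectors. As $\SL_3(\F)$ is transitive on independent pairs, any two independent vectors lie in a common block. Thus there is only one block.

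By Fact~\ref{fact:perm}(2), the stabilizer induces at least $\Alt(S)$ on $S$. Conjugating our $3$-cycle by it shows that $\bar\Lambda$ contains $\Alt(S)$, acting trivially off~$S$. If $x_0$ is unmarked, the element $t_1(\one_{x\notin E}\one_{y_2=0})\in A_1$ moves a point of $S$ to $(x_0,0,0,0)$. Conjugating by it and using Fact~\ref{fact:perm}(3) brings in that point as well. So $\bar\Lambda$ contains the alternating group of the whole fiber of $\bigsqcup_i\widehat O_i$ over~$x_0$.

\paragraph{Joining fibers.} The element of $B_i$ given by $\varphi(y_3)=\one_{y_3=1}$ carries the fiber over $x_0$ to a set meeting the fibers over both $x_0$ and $u_ix_0$. By conjugation, $\bar\Lambda$ contains the alternating group of this set. The $u_i$ generate $\Gamma\times\Gamma'$, so repeated use of Fact~\ref{fact:perm}(3) shows that $\bar\Lambda$ contains each factor $\Alt(\widehat O_i)$.
\end{proof}

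\subsection{Expansion of links}\label{sec:links}
The next lemma is the squaring argument of \cite[Sec.~3.3]{OP22}, in a form that allows infinite groups.
\begin{lemma}\label{lem:square}
Let $K,H$ be subgroups of a group such that $N=\langle K^h:h\in H\rangle$ is elementary abelian and $H$ is the union of finite subgroups $H_1\le H_2\le\cdots$. Suppose that every nonzero $\chi\in N^*$ satisfies
\[
\Pr_{h\in H_k}\bigl[\chi\text{ vanishes on }K^h\bigr]\le\varepsilon^2\qquad\text{for all sufficiently large }k.
\]
Then $K$ and $H$ are $\varepsilon$-orthogonal.
\end{lemma}
\begin{proof}
The subgroup $N$ is normal in $L=\langle K,H\rangle$, so every representation of $L$ splits as $\HH^N\oplus(\HH^N)^\perp$. On the first summand $P_K$ is the identity and $P_H=P_L$. On the second $P_L=0$. It therefore suffices to show that $\|P_K\xi\|\le\varepsilon\|\xi\|$ for each $H$-fixed vector $\xi\perp\HH^N$.

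For $h\in H$ we have $\|P_K\xi\|=\|\pi(h)^{-1}P_K\pi(h)\xi\|=\|P_{K^h}\xi\|$. Averaging over $H_k$ and applying Fact~\ref{fact:spectral} gives
\[
\|P_K\xi\|^2=\int_{N^*}\Pr_{h\in H_k}\bigl[\chi\text{ vanishes on }K^h\bigr]\,d\mu_\xi(\chi).
\]
The measure $\mu_\xi$ has total mass $\|\xi\|^2$ and gives no mass to $\chi=0$. Let $k\to\infty$ and apply Fatou's lemma to one minus the integrand.
\end{proof}
Note that a nonzero $\chi\in N^*$ cannot vanish on all the conjugates $K^h$, since they generate~$N$.

We apply the lemma in two situations. The first is known \cite[Sec.~4]{EJ10}, and we include the short proof.
\begin{lemma}\label{lem:classtwo}
Let $K,H$ be elementary abelian $p$-subgroups of a group, for any prime $p$. Suppose that every commutator $[x,h]$ with $x\in K$ and $h\in H$ commutes with both $K$ and $H$. Then $K$ and $H$ are $p^{-1/2}$-orthogonal.
\end{lemma}
\begin{proof}
The commutator is bilinear, and $N=K[K,H]$ is elementary abelian. A form $\chi\ne0$ vanishes on $K^h$ exactly when $\chi([x,h])=-\chi(x)$ for all $x\in K$. This is a system of affine equations in $h$, and not every $h$ solves it. So its solution set is empty or a coset of a proper subspace $H'<H$. It contains at most a $1/p$ fraction of any finite subgroup not contained in~$H'$. Apply Lemma~\ref{lem:square}.
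\end{proof}

In the second situation, $H$ changes the variable that controls $K$.
\begin{lemma}\label{lem:drive}
Let $p_1,p_2$ be primes, and let $V,W$ be profinite spaces with clopen subsets $V_0,W_0$. Let $u$ be a homeomorphism of $V$ with $u^{p_2}=1$ and $V_0\cap u^aV_0=\emptyset$ for $0<a<p_2$. Put
\[
H=\{\theta\in\Fun(W,\F_{p_2}):\theta|_{W_0}=0\},\qquad K=\{f\in\Fun(V,\F_{p_1}):f|_{V_0}=0\}.
\]
Let $H$ act on $\Fun(V\times W,\F_{p_1})$ by $\varphi^\theta(v,w)=\varphi(u^{\theta(w)}v,w)$, and regard $K$ as a group of functions on $V\times W$. Then $K$ and $H$ are $p_2^{-1/2}$-orthogonal in $\Fun(V\times W,\F_{p_1})\rtimes H$.
\end{lemma}
\begin{proof}
Choose finite clopen partitions $\mathcal P_k$ of $W\setminus W_0$, each refining the previous one, such that every clopen subset of $W\setminus W_0$ is eventually a union of parts. Let $H_k$ consist of those $\theta\in H$ that are constant on the parts of~$\mathcal P_k$.

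Let $\chi$ be a nonzero form on $N=\langle K^\theta:\theta\in H\rangle$, and extend it linearly to $\Fun(V\times W,\F_{p_1})$. For clopen $P\subseteq W$, define a form on $\Fun(V,\F_{p_1})$ by $\chi_P(f)=\chi\bigl(f(v)\one_P(w)\bigr)$, and put $(u\chi_P)(f)=\chi_P(f\circ u)$. For $\theta\in H_k$, the form $\chi$ vanishes on $K^\theta$ exactly when
\begin{equation}\label{eq:vanish}
\chi_{W_0}+\sum_{P\in\mathcal P_k}u^{\theta(P)}\chi_P\quad\text{vanishes on }K.
\end{equation}
If $u\chi_P=\chi_P$ for all clopen $P\subseteq W\setminus W_0$, then this condition does not depend on $\theta$, and so it never holds. Otherwise, since $\chi_P$ is additive in $P$, for all large $k$ some $P\in\mathcal P_k$ has $u\chi_P\ne\chi_P$. Fix the values of $\theta$ on the other parts. We claim that at most one of the $p_2$ values of $\theta(P)$ satisfies \eqref{eq:vanish}. Lemma~\ref{lem:square} then finishes the proof.

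Suppose that two values $a\ne a'$ do. Then $\eta=u^a\chi_P-u^{a'}\chi_P$ vanishes on~$K$. It also vanishes on all $u$-invariant functions. Given any $f\in\Fun(V,\F_{p_1})$, the function $g=\sum_{i=0}^{p_2-1}(f\one_{V_0})\circ u^i$ is $u$-invariant. It agrees with $f$ on $V_0$, because the translates of $V_0$ are disjoint. Hence $f-g\in K$ and $\eta(f)=0$. So $\eta=0$, and $\chi_P$ is fixed by $u^{a-a'}$. As $p_2$ is prime, $\chi_P$ is fixed by $u$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:links}
Any two of $A_1,A_2,A_3,B_1,\dots,B_6$ are $67^{-1/2}$-orthogonal.
\end{theorem}
\begin{proof}
There are three kinds of pairs.

\paragraph{Case 1: commuting pairs.} The group $A_2$ commutes with every $B_i$. Also $B_i$ commutes with $B_j$ when $i\le3<j$. These pairs are $0$-orthogonal.

\paragraph{Case 2: $B_i,B_j$ with $i,j\le3$ or $i,j\ge4$.} Both groups preserve $y_3$, and for each value of $y_3$ they act through $\langle u_i\rangle$ and $\langle u_j\rangle$. By Fact~\ref{fact:base}(1), Lemma~\ref{lem:classtwo} applies with the prime $\ell_i\ge67$.

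\paragraph{Case 3: one group changes the control of the other.} Let $\tau_i$ be the permutation $y_i\mapsto y_i+1$. The remaining pairs are listed below. In each row, $K$ consists of maps $\zeta\mapsto\tau^{f(v(\zeta))}\zeta$ of $\Xi$, and $H$ consists of maps $\zeta\mapsto\sigma^{\theta(w(\zeta))}\zeta$.
\[
\begin{array}{ccc|ccc}
K&\tau&v&H&\sigma&w\\\hline
A_1&\tau_1&(x,y_2)&A_2&\tau_2&y_3\\
A_2&\tau_2&y_3&A_3&\tau_3&y_1\\
A_3&\tau_3&y_1&A_1&\tau_1&(x,y_2)\\
A_1&\tau_1&(x,y_2)&B_i&u_i&y_3\\
B_i&u_i&y_3&A_3&\tau_3&y_1
\end{array}
\]
Let $V,W$ be the ranges of $v,w$. The set $V_0$ or $W_0$ on which $f$ or $\theta$ must vanish is $E\times\{0\}$ for the variable $(x,y_2)$, and $\{0\}$ otherwise. Let $p_1,p_2\in\{67,71\}$ be the primes with $\tau^{p_1}=\sigma^{p_2}=1$.

In every row, $\sigma$ and $\tau$ commute, both preserve $w$, and $\tau$ preserves~$v$. Moreover $v\circ\sigma=u\circ v$ for a homeomorphism $u$ of~$V$. In the fourth row, $u$ acts by $u_i$ on $x$, and the translates of $V_0$ are disjoint by Definition~\ref{def:marks}. In the other rows, $u$ adds $1$ to the $\F$-coordinate of $v$, and disjointness is clear.

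For $\varphi\in\Fun(V\times W,\F_{p_1})$ let $\tau^\varphi$ be the map $\zeta\mapsto\tau^{\varphi(v(\zeta),w(\zeta))}\zeta$, and let $\sigma^\theta$ be the map $\zeta\mapsto\sigma^{\theta(w(\zeta))}\zeta$. The properties just listed show that both depend additively on their exponents, and that $(\sigma^\theta)^{-1}\tau^\varphi\sigma^\theta=\tau^{\varphi^\theta}$. So our pair is a homomorphic image of the pair in Lemma~\ref{lem:drive}, and it is $p_2^{-1/2}$-orthogonal.
\end{proof}

\subsection{Rigidity of the generating subgroups}\label{sec:rigid}
We now prove Theorem~\ref{thm:code}, in which $\Gamma$ and $p$ are arbitrary. The argument is the usual distance bound for expander codes, applied to an invariant random codeword.

\begin{lemma}\label{lem:distance}
Let $\mu$ be a finite $\Gamma$-invariant Borel measure on $Z$. Put $Z_j=\{z:z(1,j)\ne0\}$ and $\delta=1/100$. Then
\[
\mu(Z\setminus\{0\})\le\frac4{\delta^2}\max_j\mu(Z_j).
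\]
\end{lemma}
\begin{proof}
Let $L=\bigcup_jZ_j$ and $L'=\bigcup_js_j^{-1}Z_j$. These are the events that $z$ is nonzero around the left vertex $1$ and around the right vertex $1$, respectively. The distance of $T$ and $T'$ gives $\sum_j\one_{Z_j}\ge\delta D\one_L$ and $\sum_j\one_{s_j^{-1}Z_j}\ge\delta D\one_{L'}$. So for every invariant Borel set $Y$,
\begin{equation}\label{eq:local}
\mu(L\cap Y),\ \mu(L'\cap Y)\ \le\ \frac{\alpha(Y)}\delta,\qquad\text{where }\alpha(Y)=\frac1D\sum_j\mu(Z_j\cap Y).
\end{equation}
Let $\pi$ be the natural representation of $\Gamma$ on $L^2(Z,\mu)$, and let $f\geq0$ be an invariant Borel representative of $P_\Gamma\one_L$. Consider the invariant set $Y=\{z\ne0:f(z)<\delta/4\}$. Multiplication by $\one_Y$ commutes with $\pi$, so $P_\Gamma\one_{L\cap Y}=f\one_Y\le\delta/4$. Since $Z_j\subseteq L\cap s_jL'$ and $\lambda=\delta/2$, we obtain
\[
\alpha(Y)\le\Bigl\langle\one_{L\cap Y},\frac1D\sum_j\pi(s_j)\one_{L'\cap Y}\Bigr\rangle
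\le\frac\delta4\,\mu(L'\cap Y)+\frac\delta2\sqrt{\mu(L\cap Y)\,\mu(L'\cap Y)}\le\frac34\,\alpha(Y).
\]
Thus $\alpha(Y)=0$, and $\mu(L\cap Y)=0$ by \eqref{eq:local}. The countably many translates of $L$ cover $Z\setminus\{0\}$, so $\mu(Y)=0$. Therefore
\[
\frac\delta4\,\mu(Z\setminus\{0\})\le\int f\,d\mu=\mu(L)\le\frac{\alpha(Z)}\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Consider a representation of $M\rtimes\Gamma$, and first let $\xi_0$ be a $\Gamma$-fixed vector. Its spectral measure $\mu$ on $M^*=Z$ is $\Gamma$-invariant, by the uniqueness in Fact~\ref{fact:spectral}. Since $|\omega^a-1|\ge4/p$ for $a\ne0$ in $\F$,
\[
\|\pi(m_{1,j})\xi_0-\xi_0\|^2=\int|\omega^{z(1,j)}-1|^2\,d\mu(z)\ge\frac{16}{p^2}\,\mu(Z_j).
\]
Lemma~\ref{lem:distance} now gives
\[
\|\xi_0-P_M\xi_0\|=\mu(Z\setminus\{0\})^{1/2}\le50p\,\max_j\|\pi(m_{1,j})\xi_0-\xi_0\|.
\]
As $M$ is normal, $P_M\xi_0$ is fixed by all of $M\rtimes\Gamma$.

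Let $Q,\kappa$ witness property~(T) for $\Gamma$, and put $Q'=Q\cup\{m_{1,1},\dots,m_{1,D}\}$. For an arbitrary vector $\xi$, take $\xi_0=P_\Gamma\xi$. Then $\|\xi-\xi_0\|\le\kappa\,\disp_{Q'}(\xi)$, and hence $\disp_{Q'}(\xi_0)\le(1+2\kappa)\,\disp_{Q'}(\xi)$. So $\xi$ lies within $\bigl(\kappa+50p(1+2\kappa)\bigr)\disp_{Q'}(\xi)$ of a fixed vector. By \eqref{eq:disp}, this is property~(T).
\end{proof}

Back in $\Lambda$, we pass from the linear functions in $M$ to all functions, using Fact~\ref{fact:rigid} throughout.
\begin{proposition}\label{prop:A1}
The subgroup $A_1$ is rigid in $\Lambda$.
\end{proposition}
\begin{proof}
We regard $M$ and $\Fun(\Delta,\F)$ as subspaces of $R$, and write $M^+$ for their sum.

\paragraph{Step 1: linear functions.} Fix $b\in\F\setminus\{0\}$. For $\gamma\in\Gamma$, let $\iota_b(\gamma)$ act as $\gamma$ on $x$ when $y_3=b$, and trivially otherwise. Then $\iota_b(\Gamma)\le\langle B_1,B_2,B_3\rangle$. For $m\in M$, the element $t_1(m\one_{y_3=b})$ lies in $\Lambda$ by Lemma~\ref{lem:contains}, and
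\[
\iota_b(\gamma)\,t_1(m\one_{y_3=b})\,\iota_b(\gamma)^{-1}=t_1\bigl((\gamma m)\one_{y_3=b}\bigr).
\]
This defines a homomorphism $M\rtimes\Gamma\to\Lambda$. By Theorem~\ref{thm:code}, the set $\{t_1(m\one_{y_3=b}):m\in M\}$ is rigid. Since $e_{13}(m)=\prod_{b\ne0}t_1(bm\one_{y_3=b})$, so is $e_{13}(M)$. Multiplying by the finite group $e_{13}(\Fun(\Delta,\F))$ and conjugating by signed permutation matrices, we see that $e_{ij}(M^+)$ is rigid for all $i\ne j$.

\paragraph{Step 2: all functions of $x$.} The subgroups $e_{12}(M^+)$, $e_{23}(M^+)$ and $e_{31}(M^+)$ are pairwise $p^{-1/2}$-orthogonal by Lemma~\ref{lem:classtwo}. By Corollary~\ref{cor:angle}, the group they generate is rigid. That group contains $\SL_3(\F)$, and so it contains every $e_{ij}(M^+)$. By the relation $[e_{ij}(\rho),e_{jk}(\rho')]=e_{ik}(\rho\rho')$, it contains $e_{ij}(\rho)$ for every $\rho$ in the ring generated by~$M^+$. This ring is $R$. Indeed, a locally constant function on $Z\times\Delta$ depends on finitely many coordinates of $z$, and for each $a\in\Delta$ it is a polynomial in them. Hence $e_{13}(R)$ is rigid.

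\paragraph{Step 3: functions of $(x,y_2)$.} Put $\psi_0=\one_{x\notin E}\one_{y_2=0}$, and $\psi_b=\one_{y_2=b}$ for $b\ne0$. Each $t_3(\psi_b)$ lies in $\Lambda$ by Lemma~\ref{lem:contains}. A function $\varphi(x,y_2)$ vanishing on $E\times\{0\}$ equals $\sum_b\rho_b\psi_b$, where $\rho_b=\varphi(\cdot,b)\in R$. By \eqref{eq:comm},
\[
t_1(\varphi)=\prod_{b\in\F}[\,e_{13}(\rho_b),\,t_3(\psi_b)\,].
\]
So $A_1$ is contained in a product of $4p$ sets, each of which is $e_{13}(R)$ or a singleton.
\end{proof}

\section{Concluding}\label{sec:conclude}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1, 2 and 3 are Proposition~\ref{prop:count}, Proposition~\ref{prop:alt} and Theorem~\ref{thm:links}. Item~4 follows from Proposition~\ref{prop:A1}, since the other eight subgroups are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
The constant $k_0$ does not depend on $D$, so we may choose $D$ with $p^\beta\ge c$. By Corollary~\ref{cor:T}, $\Lambda$ is a Kazhdan group. By items 1 and 2 of Theorem~\ref{thm:main}, it surjects onto $\prod_{n=n_0}^m\Alt(n)^{\lceil c^n\rceil}$ for every $m\geq n_0$. Take the direct product of $\Lambda$ with the finite group $\prod_{n=5}^{n_0-1}\Alt(n)^{\lceil c^n\rceil}$.
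\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Every Kazhdan group is a quotient of a finitely presented Kazhdan group \cite[Thm.~6.7]{Sha00}, and hence of a word-hyperbolic Kazhdan group \cite[Cor.~1.2]{BO08}. So we may take the group in Theorem~\ref{thm:alt} to be word-hyperbolic. From each of the $\lceil c^n\rceil$ factors $\Alt(n)$, pull back a point stabilizer and the standard representation of dimension $n-1$. These subgroups are maximal and have distinct normal cores. These representations are irreducible and have distinct kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Take $D\ge2c$. The group $M\rtimes\Gamma$ has property~(T) by Theorem~\ref{thm:code}. Let $N\le\Gamma$ have index~$q$. The space $Z^N$ is cut out of $\F^{(N\backslash\Gamma)\times[D]}$ by $2rq$ linear equations, so $\dim Z^N\ge Dq/2$. Each $z\in Z^N$ gives a homomorphism $M\rtimes N\to\F_p$, namely $(m,\gamma)\mapsto m(z)$. This correspondence is linear and injective, so $d_p(M\rtimes N)\ge Dq/2\ge cq$.
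\end{proof}

\subsection{Further questions}\label{sec:further}
If $\Alt(n)^{f(n)}$ is generated by $d$ elements, then $f(n)\le(n!)^d$. So for a finitely generated group the exponent is at most $\exp(O(n\log n))$, and a factor of $\log n$ separates this from Theorem~\ref{thm:alt}. \emph{Can a Kazhdan group have superexponential subgroup growth?} Our actions differ from one another only in labels of bounded size, so the method as it stands cannot produce one.

We also do not know whether an infinite Kazhdan group can have linear growth of $d_p$ along a chain of finite-index normal subgroups with trivial intersection. By Ab\'ert and Nikolov~\cite{AN12}, such a group would have a free action of cost greater than~$1$, whereas Hutchcroft and Pete~\cite{HP20} showed that it has a free action of cost~$1$. Theorem~\ref{thm:hom} does show that no fixed sublinear bound holds for such chains.

\begin{proposition}
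For each prime $p\ge5$ there is a Kazhdan group $\bar G$ with the following property. For every positive function $h(m)\to\infty$, there is a descending chain of finite-index normal subgroups $\bar H_i$ with trivial intersection such that $d_p(\bar H_i)\ge m_i/h(m_i)$, where $m_i=[\bar G:\bar H_i]\to\infty$.
\end{proposition}
\begin{proof}
Let $G=M\rtimes\Gamma_p$ be given by Theorem~\ref{thm:hom} with $c=2$, and put $G_j=M\rtimes N_j$. Let $G_\infty$ be the intersection of all normal subgroups of finite $p$-power index in $G$. Choose a descending chain $K_i$ of such subgroups with intersection $G_\infty$, and put $k_i=[G:K_i]$. Choose an increasing sequence $j=j(i)$ such that $p^j\ge k_i$ and $h(m)\ge k_i$ for all $m\ge p^j$.

The subgroup $H_i=K_i\cap G_j$ has index $m_i$ between $p^j$ and $k_ip^j$. Restricting homomorphisms from $G_j$ to $H_i$ loses at most $\log_pk_i$ dimensions, so
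\[
d_p(H_i)\ge2p^j-\log_pk_i\ge p^j\ge m_i/h(m_i).
\]
The subgroup $[H_i,H_i]H_i^p$ is normal of finite $p$-power index in $G$, so it contains~$G_\infty$. Hence $d_p(H_i/G_\infty)=d_p(H_i)$. Take $\bar G=G/G_\infty$ and $\bar H_i=H_i/G_\infty$.
\end{proof}

\begin{thebibliography}{ALW01}
\small
\bibitem[AN12]{AN12} M.~Ab\'ert and N.~Nikolov. Rank gradient, cost of groups and the rank versus Heegaard genus problem. \emph{J. Eur. Math. Soc.} 14, 2012.
\bibitem[ALW01]{ALW01} N.~Alon, A.~Lubotzky and A.~Wigderson. Semi-direct product in groups and zig-zag product in graphs: connections and applications. \emph{FOCS}, 2001.
\bibitem[BK23]{BK23} L.~Bartholdi and M.~Kassabov. Property (T) and many quotients. arXiv:2308.14529, 2023.
\bibitem[BHV08]{BHV08} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's Property (T)}. Cambridge University Press, 2008.
\bibitem[BO08]{BO08} I.~Belegradek and D.~Osin. Rips construction and Kazhdan property (T). \emph{Groups Geom. Dyn.} 2, 2008.
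\bibitem[Bur91]{Bur91} M.~Burger. Kazhdan constants for $\SL(3,\Z)$. \emph{J. Reine Angew. Math.} 413, 1991.
\bibitem[CK22]{CK22} P.-E.~Caprace and M.~Kassabov. Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients. arXiv:2210.00730, 2022.
\bibitem[CT11]{CT11} Y.~Cornulier and R.~Tessera. A characterization of relative Kazhdan property T for semidirect products with abelian groups. \emph{Ergodic Theory Dynam. Systems} 31, 2011.
\bibitem[DM96]{DM96} J.~Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem[DJ02]{DJ02} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and their automorphism groups. \emph{Invent. Math.}, 2002.
\bibitem[Ers11]{Ers11} M.~Ershov. Kazhdan quotients of Golod--Shafarevich groups, with appendices by A.~Jaikin-Zapirain. \emph{Proc. London Math. Soc.} 102, 2011.
\bibitem[EJ10]{EJ10} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179, 2010.
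\bibitem[EJK17]{EJK17} M.~Ershov, A.~Jaikin-Zapirain and M.~Kassabov. Property (T) for groups graded by root systems. \emph{Mem. Amer. Math. Soc.} 249, 2017.
\bibitem[Gil77]{Gil77} R.~Gilman. Finite quotients of the automorphism group of a free group. \emph{Canad. J. Math.} 29, 1977.
\bibitem[HRV93]{HRV93} P.~de la Harpe, A.~G.~Robertson and A.~Valette. On the spectrum of the sum of generators for a finitely generated group. \emph{Israel J. Math.} 81, 1993.
\bibitem[HP20]{HP20} T.~Hutchcroft and G.~Pete. Kazhdan groups have cost 1. \emph{Invent. Math.} 221, 2020.
\bibitem[KNO19]{KNO19} M.~Kaluba, P.~Nowak and N.~Ozawa. $\mathrm{Aut}(F_5)$ has property (T). \emph{Math. Ann.} 375, 2019.
\bibitem[Kas07]{Kas07} M.~Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.} 170, 2007.
\bibitem[Kas11]{Kas11} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.} 5, 2011.
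\bibitem[KO18]{KO18} T.~Kaufman and I.~Oppenheim. Construction of new local spectral high dimensional expanders. \emph{STOC}, 2018.
\bibitem[Lac09]{Lac09} M.~Lackenby. Large groups, property $(\tau)$ and the homology growth of subgroups. \emph{Math. Proc. Cambridge Philos. Soc.} 146, 2009.
\bibitem[Lub94]{Lub94} A.~Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.
\bibitem[LS26]{LS26} A.~Lubotzky and Y.~Shomroni. Expansion in powers of simple groups of Lie type. arXiv:2611.21492, 2026.
\bibitem[MW04]{MW04} R.~Meshulam and A.~Wigderson. Expanders in group algebras. \emph{Combinatorica} 24, 2004.
\bibitem[OP22]{OP22} R.~O'Donnell and K.~Pratt. High-dimensional expanders from Chevalley groups. \emph{CCC}, 2022.
\bibitem[Sha00]{Sha00} Y.~Shalom. Rigidity of commensurators and irreducible lattices. \emph{Invent. Math.} 141, 2000.
\bibitem[SS96]{SS96} M.~Sipser and D.~Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
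\bibitem[Tan81]{Tan81} R.~M.~Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inform. Theory} 27, 1981.
\end{thebibliography}
\end{document}
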